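\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\If}{\mathfrak{I}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Card}{Card}

\title{Exchangeable coalescents and nested interval-partitions:\\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

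\begin{document}

\maketitle

\begin{abstract}
The paintbox theorems of \citet{kingman} and \citet{gnedin} describe all
exchangeable partitions and compositions of $\N$. \citet{FLS} obtained their
analogue for exchangeable coalescents, Markovian or not, with or without dust.
Each of them arises by uniform sampling from a random nested
interval-partition, whose paintbox-equivalence class is unique in law.

We give a short proof of this result, in which the only probabilistic limit
theorem is the strong law of large numbers for i.i.d.\ variables. We sort the
individuals lexicographically by their distances to a reference sample, place
each of them at its asymptotic rank in $[0,1]$, and replace each block by the
open interval that it spans. The same argument gives the representation of
exchangeable nested compositions.
\end{abstract}

{\small
\noindent\emph{MSC.} Primary 60G09; secondary 60C05, 54E70.

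\noindent\emph{Keywords.} Combs, exchangeable coalescents, exchangeable orders,
nested compositions, paintbox.
}

\section{Introduction}

\subsection{Coalescents as random ultrametrics}

This paper is concerned with the comb representation of exchangeable
coalescents due to \citet{FLS}. We begin with the objects that enter its
statement.

A \emph{coalescent} is a c\`adl\`ag family $\Pi=(\Pi_t)_{t\ge0}$ of partitions
of $\N=\{1,2,\dots\}$ whose blocks merge as $t$ grows. Write $i\sim_t j$ when
$i$ and $j$ share a block of $\Pi_t$, and set
$d(i,j)=\inf\{t\ge0: i\sim_t j\}\in[0,\infty]$. Right-continuity gives
\[
  i\sim_t j \iff d(i,j)\le t,
\]
so that we may identify $\Pi$ with $d$. The function $d$ satisfies the
ultrametric inequality $d(i,j)\le\max(d(i,k),d(j,k))$, and consequently
\begin{equation}\label{eq:isosceles}
  d(i,k)>d(i,j) \implies d(j,k)=d(i,k).
\end{equation}

Let $\Fi_n$ be the $\sigma$-field generated by the $d(i,j)$ with
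$i,j\in[n]=\{1,\dots,n\}$. The space of coalescents carries the $\sigma$-field
generated by $\bigcup_n\Fi_n$. Given a finite permutation $\sigma$ of $\N$, let
$\Pi^\sigma$ be the coalescent with distances $d(\sigma(i),\sigma(j))$. A random
coalescent is \emph{exchangeable} if $\Pi^\sigma$ has the law of $\Pi$ for every
such $\sigma$. Nothing else is assumed. In particular $\Pi_0$ is arbitrary, and
some blocks may never merge.

\subsection{Combs and their paintboxes}

An \emph{interval-partition} is an open subset of $(0,1)$. The distance $d_H$
between two interval-partitions is the Hausdorff distance between their
complements in $[0,1]$.

\begin{definition}
A \emph{nested interval-partition}, or \emph{comb}, is a family
$I=(I_t)_{t\ge0}$ of interval-partitions that is non-decreasing for inclusion
and c\`adl\`ag for $d_H$.
\end{definition}

In the Hausdorff distance, non-empty compact subsets of $[0,1]$ converge to
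their intersection when they decrease, and to the closure of their union when
they increase. A non-decreasing family of interval-partitions is therefore a
comb if and only if
\begin{equation}\label{eq:cadlag}
  \forall t\ge0,\quad I_t=\interior\Big(\bigcap_{s>t}I_s\Big).
\end{equation}

Given a comb $I$, set $d_I(x,x)=0$ and, for $x<y$ in $[0,1]$,
\begin{equation}\label{eq:combMetric}
  d_I(x,y)=d_I(y,x)=\inf\{t\ge0:[x,y]\subseteq I_t\}.
\end{equation}
By monotonicity, the infimum can be restricted to rational $t$. Let
$V=(V_i)_{i\ge1}$ be i.i.d.\ uniform on $[0,1]$. The \emph{paintbox} based on
$I$ and $V$ is the coalescent with distances $d_I(V_i,V_j)$. It is the
c\`adl\`ag version of the process that groups $i$ with $j$ at time $t$ when one
component of $I_t$ contains both $V_i$ and $V_j$. We denote its law by $\rho_I$.

\subsection{The representation theorem}

Two combs $I$ and $I'$ are \emph{paintbox-equivalent} if $\rho_I=\rho_{I'}$.
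Following \citet{FLS}, we identify the quotient space $\If$ with the set of all
laws $\rho_I$, and give it the Borel $\sigma$-field of weak convergence. This is
the $\sigma$-field generated by the maps $\rho\mapsto\rho(A)$,
$A\in\bigcup_n\Fi_n$, see Appendix~\ref{app:measurability}. Our aim is to prove
the following result, which is Theorem~1.8 in \citet{FLS}.

\begin{theorem}[Foutel-Rodier, Lambert and Schertzer]\label{TH:main}
For every exchangeable coalescent $\Pi$, there is exactly one probability
measure $\nu$ on $\If$ such that
\begin{equation}\label{eq:mixture}
  \PP(\Pi\in\cdot)=\int_{\If}\rho(\cdot)\,\nu(\mathrm{d}\rho).
\end{equation}
\end{theorem}

\paragraph{The construction.}
We first find an exchangeable total order $\prec$ on $\N$ for which all the
blocks are intervals. The sampling variables and the comb are then given, for
all times at once, by
\begin{equation}\label{eq:construction}
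  V_i=\limsup_{n\to\infty}\frac1n\Card\{j\in[n]:j\prec i\},
  \qquad
  I_t=\bigcup_{i\sim_t j}(V_i,V_j),
\end{equation}
with the convention that $(a,b)=\emptyset$ for $a\ge b$. Although $I$ is built
from $V$, the two are independent. The reason is the one that makes the order
statistics of a sample independent of its ranks: $I$ does not change when the
individuals are relabeled.

\begin{remark}[The original proof]
The idea of starting from an order comes from \citet{FLS}. They order the
blocks by successive random insertions, and obtain exchangeability by counting
orderings. They then apply the theorem of \citet{gnedin} at each rational time,
after deriving it from the theorems of Kingman and de Finetti and from the
structure of uniformized measures. The resulting interval-partitions are tied
together through the Hausdorff convergence of empirical interval-partitions and
a vector version of de Finetti's theorem.

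Here the insertions are replaced by a lexicographic sort, and all the later
steps by a direct inspection of \eqref{eq:construction}. We use no
representation theorem for exchangeable structures, no martingale and no
approximation by finite combs.
\end{remark}

\begin{remark}[Hierarchies]
The closest work in method is that of \citet{gerstenberg}, who represents
exchangeable interval hypergraphs, and in particular hierarchies, by means of
the uniform variables attached to an exchangeable order. Our reference sample
and our uniqueness argument follow \citet{FHP}. Appendix~\ref{app:earlier}
describes these links.
\end{remark}

\subsection{Outline}

Section~\ref{S:proof} contains the proof of Theorem~\ref{TH:main}. The order is
built in Section~\ref{SS:order} and the comb in Section~\ref{SS:comb}, and
Section~\ref{SS:conclusion} concludes. In Section~\ref{S:consequences} we
recover two companion results of \citet{FLS}, on nested compositions and on
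ultrametric measure spaces. They play no role in the proof.

\section{Combs and planar coalescents}\label{S:proof}

This section proves Theorem~\ref{TH:main} by way of the following intermediate
object, which can be pictured as a genealogy drawn without crossings.

\begin{definition}
A \emph{planar coalescent} is a pair $(\Pi,\prec)$ made of a coalescent and a
strict total order on $\N$ such that, for all $t\ge0$,
\[
  i\prec j\prec \ell \ \text{ and }\ i\sim_t \ell \implies i\sim_t j.
\]
A random planar coalescent is \emph{exchangeable} if $(\Pi^\sigma,\prec^\sigma)$
has the law of $(\Pi,\prec)$ for every finite permutation $\sigma$, where
$i\prec^\sigma j$ means $\sigma(i)\prec\sigma(j)$.
\end{definition}

\subsection{The lexicographic order}\label{SS:order}

\begin{lemma}\label{lem:order}
Every exchangeable coalescent is distributed as the first coordinate of an
exchangeable planar coalescent.
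\end{lemma}

\begin{proof}
Relabel the individuals by $\Z\setminus\{0\}$ through a fixed bijection. By
exchangeability, the restriction $\Pi$ to the positive labels has the law of the
original coalescent. To each $i\ge1$ we attach the word
\[
  w_i=\big(d(i,-1),\,d(i,-2),\,\dots\big)\in[0,\infty]^{\N}.
\]
Let $(W_i)_{i\ge1}$ be an independent i.i.d.\ uniform sequence. Declare that
$i\prec j$ if $w_i$ is lexicographically smaller than $w_j$, or if $w_i=w_j$ and
$W_i<W_j$. This is a.s.\ a total order. Applying a finite permutation $\sigma$
to the positive labels preserves the law of $(d,W)$ and turns $(\Pi,\prec)$ into
$(\Pi^\sigma,\prec^\sigma)$. Hence the pair is exchangeable.

Fix distinct $i,\ell\ge1$. The variables $d(i,\ell),d(i,-1),\dots,d(i,-n)$ are
exchangeable, so the first is strictly smaller than all the others with
probability at most $1/(n+1)$. Letting $n\to\infty$ shows that a.s., for all
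distinct $i,\ell\ge1$,
\begin{equation}\label{eq:witness}
  \exists k\ge1,\quad d(i,-k)\le d(i,\ell).
\end{equation}

Now suppose that $i\prec j\prec\ell$ and $d(i,\ell)\le t$. By
\eqref{eq:witness} there is a least $k\ge1$ with $d(i,-k)\le t$. For $m<k$ we
have $d(i,-m)>d(i,\ell)$, so by \eqref{eq:isosceles} the words $w_i$ and
$w_\ell$ have the same first $k-1$ letters. The word $w_j$ lies between them. It
therefore starts with these letters too, and its $k$-th letter satisfies
\[
  d(j,-k)\le d(\ell,-k)\le\max\big(d(i,\ell),d(i,-k)\big)\le t.
\]
Both $i$ and $j$ are within distance $t$ of $-k$, whence $i\sim_t j$.
\end{proof}

\subsection{The comb of a planar coalescent}\label{SS:comb}

\begin{proposition}\label{prop:comb}
Let $(\Pi,\prec)$ be an exchangeable planar coalescent, and define $V$ and $I$
by \eqref{eq:construction}.
\begin{enumerate}
\item[\rm(i)] The sequence $V$ is i.i.d.\ uniform, and a.s.\
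  $i\prec j\iff V_i<V_j$ for all $i,j$.
\item[\rm(ii)] The family $I$ is independent of $V$.
\item[\rm(iii)] Almost surely, $I$ is a comb and $\Pi$ is the paintbox based on
  $I$ and $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By exchangeability, the restriction $\prec_n$ of $\prec$ to $[n]$ is uniform
among the $n!$ total orders of $[n]$. So $\prec$ has the same law as the order
induced by an i.i.d.\ uniform sequence. For the latter order, the first formula
in \eqref{eq:construction} a.s.\ returns the sequence itself, by the law of large
numbers. Since assertion (i) depends only on the law of $\prec$, it follows.

\medskip

(ii) Replacing $(\Pi,\prec)$ by $(\Pi^\sigma,\prec^\sigma)$ changes $V_i$ into
$V_{\sigma(i)}$, and thus leaves every $I_t$ unchanged. Hence $(I,\prec^\sigma)$
has the law of $(I,\prec)$. For a measurable set $E$, the probability
$\PP(I\in E,\ {\prec_n}=o)$ is then the same for all total orders $o$ of $[n]$,
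and so equals $\PP(I\in E)/n!$. This shows that $I$ is independent of $\prec$,
and $V$ is a function of $\prec$.

\medskip

(iii) We work on the almost sure event where the $V_i$ induce the order $\prec$
and are dense in $[0,1]$. The set $I_t$ is the union, over the blocks $B$ of
$\Pi_t$, of the open intervals
\[
  J_B=\Big(\inf_{i\in B}V_i,\ \sup_{i\in B}V_i\Big).
\]
By planarity, of two distinct blocks one lies entirely before the other. So the
$J_B$ are disjoint, and the non-empty ones are the components of $I_t$.
Moreover, if $V_i\in J_B$ then $i$ lies between two elements of $B$, and hence
in $B$. Thus, for all $t\ge0$ and $i\prec j$,
\begin{equation}\label{eq:sandwich}
  [V_i,V_j]\subseteq I_t \implies i\sim_t j \implies (V_i,V_j)\subseteq I_t.
\end{equation}

The family $I$ is clearly non-decreasing. Let $O$ be an open interval contained
in $I_s$ for all $s>t$, and let $V_i<V_j$ belong to $O$. By \eqref{eq:sandwich}
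we have $i\sim_s j$ for all $s>t$, so that $i\sim_t j$ and
$(V_i,V_j)\subseteq I_t$. By density, $O\subseteq I_t$. This proves
\eqref{eq:cadlag}, and $I$ is a comb.

Finally, if $I_t$ contains $(V_i,V_j)$ but not $[V_i,V_j]$, then $V_i$ or $V_j$
is an endpoint of a component of $I_t$. For fixed $t$ this has probability zero,
because there are countably many endpoints, and $V_i$ and $V_j$ are uniform and
independent of $I_t$. So a.s.\ the three conditions in \eqref{eq:sandwich} are
equivalent for all rational $t$ and all $i\prec j$. Taking the infimum over
rational $t$ gives $d(i,j)=d_I(V_i,V_j)$.
\end{proof}

\begin{example}
Let $d(i,j)=\max(X_i,X_j)$ for $i\ne j$, where the $X_i$ are i.i.d.\ uniform. In
this coalescent a single block gradually absorbs the dust. The order of
Lemma~\ref{lem:order} is that of the $X_i$, so that $V_i=X_i$ and
$I_t=(0,\min(t,1))$. For $i\prec j$, the first implication in
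\eqref{eq:sandwich} can be reversed at every time except $t=V_j$.
\end{example}

\subsection{Proof of Theorem~\ref{TH:main}}\label{SS:conclusion}

\begin{proof}
\emph{Existence.} The statement only involves the law of $\Pi$. By
Lemma~\ref{lem:order} and Proposition~\ref{prop:comb}, we may suppose that $\Pi$
is the paintbox based on a random comb $I$ and an independent i.i.d.\ uniform
sequence. Then $\PP(\Pi\in\cdot)=\E[\rho_I(\cdot)]$, and we take for $\nu$ the
law of $\rho_I$.

\medskip

\emph{Uniqueness.} For a coalescent $\pi$ with distances $d(i,j)$, let
$\theta_m\pi$ be the coalescent with distances $d(i+m,j+m)$. For $A\in\Fi_n$,
with $n$ chosen minimal, set
\[
  L_A(\pi)=\limsup_{N\to\infty}\frac1N\sum_{r=0}^{N-1}\mathbf{1}_A(\theta_{rn}\pi).
\]
Under any $\rho\in\If$ the summands are i.i.d., since they are one and the same
function of disjoint groups of $n$ sampling variables. Hence $L_A=\rho(A)$ holds
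$\rho$-a.s. It follows that, for any $\nu$ satisfying \eqref{eq:mixture} and any
$A_1,\dots,A_p\in\bigcup_n\Fi_n$,
\begin{equation}\label{eq:unique}
  \PP\big((L_{A_1}(\Pi),\dots,L_{A_p}(\Pi))\in\cdot\big)
  =\nu\big(\{\rho:(\rho(A_1),\dots,\rho(A_p))\in\cdot\}\big).
\end{equation}
The sets on the right-hand side form a $\pi$-system that generates the
$\sigma$-field of $\If$. So the law of $\Pi$ determines $\nu$.
\end{proof}

\section{Nested compositions and ultrametric spaces}\label{S:consequences}

In \citet{FLS}, Theorem~\ref{TH:main} is deduced from a representation of nested
compositions (their Theorem~2.6) and is then applied to ultrametric measure
spaces (their Theorem~1.14). We show here that both results also follow from
Section~\ref{S:proof}.

\subsection{Nested compositions}

A \emph{composition} is a partition whose blocks are totally ordered. For a
family $\Ci=(\Ci_t)_{t\ge0}$ of compositions of $\N$, write $i\preceq_t j$ if the
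block of $i$ in $\Ci_t$ equals or precedes that of $j$. The family is a
\emph{nested composition} if it is c\`adl\`ag and evolves by merging adjacent
blocks, that is, if $i\preceq_s j$ implies $i\preceq_t j$ for $s\le t$. The
\emph{ordered paintbox} based on $I$ and $V$ is the paintbox with its blocks
ordered as the variables $V_i$. In the next statement we suppose that the
probability space carries an i.i.d.\ uniform sequence $(W_i)_{i\ge1}$
independent of $\Ci$.

\begin{corollary}
An exchangeable nested composition $\Ci$ is a.s.\ the ordered paintbox based on
a random comb $I$ and an independent i.i.d.\ uniform sequence $V$. The law of
$I$ is determined by that of $\Ci$.
\end{corollary}

\begin{proof}
Order $\N$ according to $\Ci_0$, and inside each block according to the $W_i$.
The resulting order $\prec$ is jointly exchangeable with $\Ci$, and $i\prec j$
implies $i\preceq_t j$ for all $t$. Hence the blocks of $\Ci_t$ are intervals for
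$\prec$ and are ordered as $\prec$ prescribes. Proposition~\ref{prop:comb} gives
the representation.

Conversely, let $(I,V)$ be any representation. Then a.s.\
$I_t=\bigcup_{i\sim_t j}(V_i,V_j)$ for all $t$. Indeed, the inclusion $\subseteq$
comes from the density of the $V_i$, and $\supseteq$ from \eqref{eq:cadlag}. So
$I_t$ is the union of the intervals $J_B$ over the blocks $B$ of $\Ci_t$. By the
Glivenko--Cantelli theorem, a.s.\ for all $t$ and $B$, the numbers
$\inf_{i\in B}V_i$ and $1-\sup_{i\in B}V_i$ are the asymptotic frequencies of the
integers lying strictly before and strictly after $B$. Thus $I$ is a.s.\ a fixed
measurable function of $\Ci$.
\end{proof}

When $\Ci_t$ does not depend on $t$, this is the theorem of \citet{gnedin}.

\subsection{Ultrametric measure spaces}

The next result says that an ultrametric measure space, separable or not, cannot
be distinguished from a deterministic comb by sampling.

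\begin{corollary}
Let $(U,\mathcal{U},\mu)$ be a probability space, let $\delta$ be a
$\mathcal{U}\otimes\mathcal{U}$-measurable ultrametric on $U$, and let
$(X_i)_{i\ge1}$ be i.i.d.\ with law $\mu$. The coalescent $\Pi$ with distances
$\delta(X_i,X_j)$ has law $\rho_I$ for some deterministic comb $I$.
\end{corollary}

\begin{proof}
For $A\in\bigcup_n\Fi_n$, the law of large numbers gives
$L_A(\Pi)=\PP(\Pi\in A)$ a.s. By \eqref{eq:unique}, we get
$\rho(A)=\PP(\Pi\in A)$ for $\nu$-almost every $\rho$. Let $A$ range over the
finite intersections of events $\{d(i,j)\le q\}$ with $q$ rational. These form a
countable generating $\pi$-system, so $\nu$-almost every $\rho\in\If$ equals the
law of $\Pi$.
\end{proof}

\appendix

\section{Links with earlier representations}\label{app:earlier}

This appendix records where the ingredients of Section~\ref{S:proof} come from.
The proof does not rely on any of the representation theorems mentioned below.

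\paragraph{Combs and orders.}
Combs were introduced by \citet{LUB} for compact ultrametric spaces, and
\citet{lambert} represented by combs the coalescents that come down from
infinity. Orders for which all balls are intervals are classical, and are called
convex in \citet{NVT}. Locating an individual by the frequency of its
predecessors goes back at least to \citet{gnedin}. It is also done in
\citet{FLS}, where independent uniform variables separate the members of a
block.

\paragraph{Interval hypergraphs.}
Point (i) of Proposition~\ref{prop:comb} is folklore. It is a basic tool of
\citet{gerstenberg}, whose representation of interval hypergraphs covers
hierarchies and compositions, and already dispenses with de Finetti's theorem.
His proof goes through auxiliary Markov chains, called erased-interval
processes, their limits among compact subsets of a triangle, and a lemma on the
intersection of such sets with random rectangles. These structures carry no
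coalescence times. Proposition~\ref{prop:comb} is a counterpart with times of
his almost sure representation. The times make the proof easier: a coalescent is
determined by its values at rational times, so the only exceptional positions to
discard are countably many endpoints.

\paragraph{Hierarchies and trees.}
\citet{FHP} represent an exchangeable hierarchy by a real tree, built from spinal
decompositions, and derive an interval representation from that tree. We borrow
from them the device of relabeling by signed integers and using the negative
labels as a reference. Encoding a point by its distances to a sequence of other
points is an older idea, as in Fr\'echet's embedding. Our uniqueness argument,
by averaging over disjoint groups of labels, is the one they use for their
Theorem~2. \citet{gufler} represents exchangeable ultrametrics by marked metric
measure spaces, by removing the external branches and completing what remains.
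He proves uniqueness for that representation, which does not involve a comb.

To our knowledge, what is new here is the lexicographic construction of an
exchangeable planar order, together with the direct verification, through
\eqref{eq:sandwich}, that \eqref{eq:construction} represents the coalescent.

\section{Measurability}\label{app:measurability}

We collect here the routine facts about $\sigma$-fields used in the text.

\paragraph{The space $\If$.}
Let $S$ be a separable metrizable space, and let $\mathcal{A}$ be a $\pi$-system
generating its Borel $\sigma$-field. Then the Borel $\sigma$-field of weak
convergence on the probability measures on $S$ is generated by the maps
$\rho\mapsto\rho(A)$, $A\in\mathcal{A}$ \citep[Proposition~7.25]{BS}. This
applies to the space of coalescents with $\mathcal{A}=\bigcup_n\Fi_n$, whether
one uses the Skorohod topology or the product topology on the distances.
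Restricting to the subset $\If$ gives the description stated before
Theorem~\ref{TH:main}.

\paragraph{Random combs.}
For an interval-partition $G$ and $x\in[0,1]$, let $h_G(x)$ be the distance from
$x$ to $[0,1]\setminus G$. Then, for $r\ge0$,
\[
  d_H(G,G')=\sup_{x\in\Q\cap[0,1]}|h_G(x)-h_{G'}(x)|,
  \qquad
  h_G(x)>r\iff[x-r,x+r]\subseteq G.
\]
As the space of interval-partitions is separable, its Borel $\sigma$-field is
generated by the events $\{[a,b]\subseteq G\}$. Families $(I_t)_{t\ge0}$ carry
the product $\sigma$-field. For the set $I_t$ in \eqref{eq:construction}, the
event $\{[a,b]\subseteq I_t\}$ says that finitely many of the intervals
$(V_i,V_j)$ with $i\sim_t j$ cover $[a,b]$. So $I$ is a measurable function of
$(\Pi,\prec)$. On the null event discarded in the proof of
Proposition~\ref{prop:comb}, it can be replaced by the empty comb.

Finally, the condition $[x,y]\subseteq G$ reads $\min_{[x,y]}h_G>0$, so it is
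open in the triple $(G,x,y)$ with $x\le y$. The condition $(x,y)\subseteq G$ is a
countable intersection of conditions of this type. Restricting
\eqref{eq:combMetric} to rational times shows that $d_I(x,y)$ is jointly
measurable in $(I,x,y)$. By Fubini's theorem, $I\mapsto\rho_I$ is then a
measurable map into $\If$.

\end{document}
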